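\documentclass[aps,prd,preprint,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks[1]
\begin{document}

\title{Gluonic Tetracharm Sum Rules with Spin up to Two:\\
A Lower Mass Bound above $X(6900)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
QCD sum rules have been used to interpret $X(6900)$ as a scalar $ccG\bar c\bar c$ hybrid, whereas the data now favor $J^{PC}=2^{++}$. We obtain in closed form, at leading order and through dimension six, the correlators of all twelve currents built from a vector diquark, a vector antidiquark and the gluon field strength. They include what are, to our knowledge, the first tensor tetracharm hybrid sum rules. The current behind the published $0^{-+}$ mass of $7.10$ GeV vanishes identically. The published $0^{++}$ mass of $6.92$ GeV is reproduced, but in a Borel window where the same Wilson coefficients violate spectral positivity in the opposite-parity channel. We derive a bound valid for every Borel parameter and continuum threshold allowed by positivity and pole dominance. With the inputs and the $50\%$ pole criterion of the original analysis, the $0^{++}$, $1^{++}$ and $2^{++}$ masses studied here exceed $7.3$ GeV, and the $0^{-+}$ mass exceeds $8.1$ GeV. These leading-order sum rules therefore do not support a hybrid $X(6900)$.
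\end{abstract}
\pacs{11.55.Hx, 12.38.Lg, 12.39.Mk}
\maketitle
\newpage

The quark model \cite{GM} organizes most known hadrons into mesons and baryons, but quantum chromodynamics (QCD) also permits multiquark states and states with valence glue. Many candidates have been found since the discovery of $X(3872)$ \cite{Belle}. Those made of heavy quarks alone are the simplest to analyze, because they contain no light valence degrees of freedom.

In 2020 LHCb observed the structure $X(6900)$ in the $J/\psi$-pair spectrum \cite{LHCb}. ATLAS and CMS confirmed it, and CMS resolved a family of three states, $X(6600)$, $X(6900)$ and $X(7100)$ \cite{ATLAS,CMS}. An angular analysis has since found $P=C=+1$ for this family, with spin two favored \cite{CMSJ}.

Wan and Qiao proposed that $X(6900)$ is a hybrid in the configuration $[\bar 3_c]_{cc}\otimes[8_c]_G\otimes[3_c]_{\bar c\bar c}$ \cite{WQ}. From QCD sum rules \cite{SVZ} they obtained $6.92\pm0.14$ GeV for $0^{++}$ and $7.10\pm0.12$ GeV for $0^{-+}$. Tang, Duan, Tang and Qiao studied two color-octet $c\bar c$ pairs with a gluon, finding $6.98$ GeV for $0^{++}$ \cite{T1}, and then treated other channels of spin zero and one \cite{T2}. Tensor sum rules exist for currents without a gluon, see e.g.\ Ref.~\cite{NRR}, but we know of none for the tetracharm hybrid. In Refs.~\cite{WQ,T1,T2} each mass is quoted for a selected continuum threshold, on which it depends strongly.

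In this work we extend the calculation to spin two and replace the selection of a threshold by a bound valid for all thresholds. We use the configuration-space technique of Groote, K\"orner and Pivovarov \cite{GKP}, and the idea of Benmerrouche, Orlandini and Steele that spectral positivity restricts the Borel parameter \cite{BOS}. The restriction becomes strong here when it is applied to the parity partner of the channel of interest.

The building blocks are
\begin{equation}
D^i_\mu=\epsilon_{ikl}\,c_k^TC\gamma_\mu c_l\,,\quad
\bar D^j_\nu=\epsilon_{jmn}\,\bar c_m\gamma_\nu C\bar c_n^T\,,\quad
T^a_{\mu\nu}=t^a_{ij}\big(D^i_\mu\bar D^j_\nu-D^i_\nu\bar D^j_\mu\big)\,,
\end{equation}
with $t^a=\lambda^a/2$. For an antisymmetric tensor $X$ we write $X^\pm_i=\frac12(\frac12\epsilon_{ijk}X_{jk}\pm iX_{0i})$. In the rest frame, the 36 components of $T^a_{\mu\nu}G^a_{\rho\sigma}$ form twelve multiplets,
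\begin{align}
j^{\rm I}_{J\eta}&=g_s\big([T^{+a}G^{+a}]_J+\eta\,[T^{-a}G^{-a}]_J\big)\,,\label{jI}\\
j^{\rm II}_{J\eta}&=g_s\big([T^{-a}G^{+a}]_J+\eta\,[T^{+a}G^{-a}]_J\big)\,.\label{jII}
\end{align}
Here $[\ ]_J$ couples two vectors to spin $J=0,1,2$, the parity is $\eta=\pm$, and $C=+$. The currents $j^{\rm I}_{0\pm}$ are the type-$A$ currents of Ref.~\cite{WQ}. The $2^{++}$ current $j^{\rm II}_{2+}$ is the spin-two part of $T^a_{\mu\alpha}G^{a\,\alpha}_{\nu}+(\mu\leftrightarrow\nu)$. The second one, $j^{\rm I}_{2+}$, comes from the part of $T^a_{\mu\nu}G^a_{\rho\sigma}$ with the symmetries of a Weyl tensor.

The type-$B$ currents of Ref.~\cite{WQ} contain $\epsilon_{ikl}c_k^TC\gamma_\mu\gamma_5c_l$, which is zero by Fermi statistics (Appendix~\ref{appA}). The $0^{-+}$ masses given there, $7.10$ GeV for charm and $19.46$ GeV for bottom, were extracted from one of these currents and cannot be retained.

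We evaluate the operator product expansion (OPE) in the approximation of Ref.~\cite{WQ}. Each term is kept at its leading order in $\alpha_s$, fields within one current are not contracted, and light-quark condensates are omitted. Let $m$ be the quark mass, $G_4=\langle g_s^2G^2\rangle$ and $G_6=\langle g_s^3G^3\rangle$. At Euclidean time separation $r$, and up to a positive constant, Appendix~\ref{appB} gives
\begin{equation}
\Pi_{J\eta}(r)=\frac1{r^4}\left\{\frac{96g_s^2}{\pi^2r^4}F_p
+\eta\left[\Big(G_4-\frac{r^2}{4}G_6\Big)F_c-\frac{r}{8m}\,s_J\,G_6\,\Delta\right]\right\},
\label{master}
\end{equation}
where $s_J=[J(J+1)-4]/2$. In terms of the Bessel functions $K_\nu=K_\nu(mr)$,
\begin{align}
F_p&=K_2^2(K_1^2+K_2^2)\,, &
\Delta_{\rm I}&=K_1^3K_2+K_0K_1K_2^2+2K_0K_1^3\,,\nonumber\\
F_c&=K_1^2(K_1^2+K_2^2)\,, &
\Delta_{\rm II}&=K_1^3K_2-K_0K_1K_2^2\,.
\label{FF}
\end{align}
Reversing the parity leaves the perturbative term unchanged and reverses the sign of the condensate terms. The same pattern is known for $Q\bar Qg$ hybrids \cite{Gov,Chen}.

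With $\mu=4m$ and $\sqrt s=\mu(1+u)$, the spectral densities are
\begin{gather}
\rho_{J\eta}(s)\propto u^{7/2}(1+u)^{-3/2}\,\big[a(u)+\eta\,b(u)\big]\,,\label{rho}\\
a=\lambda u^4\sum_\ell w_\ell\,p_\ell\,,\qquad
b=h_4-\kappa\left(\frac{35\,h_6}{16u^2}+\frac{7s_J\,d}{2u}\right),\label{ab}\\
\lambda=\frac{2048\,\alpha_s\mu^4}{6435\,\pi\,G_4}\,,\qquad \kappa=\frac{G_6}{\mu^2G_4}\,.
\end{gather}
The weights $w_\ell$ and the functions $p_\ell$, $h_4$, $h_6$ and $d$ are given in Appendix~\ref{appC}. The pole-plus-continuum ansatz yields the mass and the pole contribution in the usual form,
\begin{equation}
m_X^2=\frac{\int^{s_0}ds\,s\,\rho\,e^{-s/M_B^2}}{\int^{s_0}ds\,\rho\,e^{-s/M_B^2}}\,,\qquad
R^{PC}=\frac{\int^{s_0}ds\,\rho\,e^{-s/M_B^2}}{\int^{\infty}ds\,\rho\,e^{-s/M_B^2}}\,.
\end{equation}
We set $A=\mu^2/M_B^2$ and $y=s/\mu^2-1=2u+u^2$, and define the moments
\begin{equation}
(a_k,b_k)=\int_0^\infty d\omega\;y^k\,(a,b)\,,\qquad
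d\omega=10^5\,u^{7/2}(1+u)^{-1/2}e^{-Ay}\,du\,.
\end{equation}

For the numerical analysis we take the inputs of Ref.~\cite{WQ}: $m_c=1.275$ GeV, $G_4=0.88$ GeV$^4$ and $G_6=0.045$ GeV$^6$. We fix $\alpha_s=0.38$, the value of their running coupling at $M_B^2=6.5$ GeV$^2$. Then $\lambda=29.595$ and $\kappa=1.966\times10^{-3}$. All numbers below were obtained by hand from the explicit series of Appendix~\ref{appC}, where their errors are also discussed.

At $M_B^2=5.2$ GeV$^2$ and $\sqrt{s_0}=7.7$ GeV, inside the window of Ref.~\cite{WQ}, the current $j^{\rm I}_{0+}$ gives $m_X=6.92$ GeV and $R^{PC}=56\%$. The published mass is thus reproduced. However, the condensates amount there to $b_0/a_0=75\%$ of the perturbative term. The convergence criterion of Ref.~\cite{WQ} does not detect this, since it tests only the small $G_6$ term.

Equation~(\ref{rho}) provides a test with no adjustable tolerance. The exact spectral density of the parity partner is nonnegative, so the variance of $y$ in its Borel transform is nonnegative too. For the truncated OPE this requires $a_0>b_0$ and
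\begin{equation}
V\equiv\frac{a_2-b_2}{a_0-b_0}-\left(\frac{a_1-b_1}{a_0-b_0}\right)^2\ge0\,.
\label{V}
\end{equation}
This condition involves no continuum model, and it constrains the very functions that make up the positive-parity sum rule. At $M_B^2=5.2$ GeV$^2$ we find $V=-4.2$. If the violation is to be repaired by rescaling $a$ or $b$, the factor needed is about two.

We therefore impose two criteria. The first is that the Borel window lie within a range $M_B^2>M_{\min}^2$ throughout which Eq.~(\ref{V}) holds. The range is a half-line because the OPE improves as $M_B^2$ grows. Hence a single point $A_*$ with $V<0$ implies $A<A_*$. The second criterion is pole dominance, $R^{PC}\ge f$, with $f=50\%$ in Ref.~\cite{WQ} and $f=40\%$ in Refs.~\cite{T1,T2}.

These criteria bound the mass from below. Suppose that $\rho$ is negative below some point and positive above it. For $\eta=+$ the negative part is a sliver at $u<0.09$, produced by the $G_6$ term. Discarding it lowers $m_X$, because it lies below the rest of the spectrum, and raises $R^{PC}$. Let $\langle\cdots\rangle_A$ be the average with the remaining positive weight, and write $(x)_+=\max(x,0)$. For any number $y_0$,
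\begin{equation}
\frac{m_X^2}{\mu^2}-1\ \ge\ y_0-\frac{\langle(y_0-y)\,\theta(s_0-s)\rangle_A}{\langle\theta(s_0-s)\rangle_A}
\ \ge\ y_0-\frac{\langle(y_0-y)_+\rangle_A}{f}\,.
\end{equation}
This is the tail-mean inequality familiar from Ref.~\cite{RU}. The $A$ derivative of $\langle(y_0-y)_+\rangle_A$ is minus the covariance of $y$ with a decreasing function of $y$, and so is nonnegative. Consequently, for \emph{every} admissible pair $(M_B^2,s_0)$,
\begin{equation}
m_X\ \ge\ \mu\sqrt{1+y_0-\frac{H}{fZ}}\,,\qquad
(Z,H)=\int d\omega\,(a+\eta b)_+\,\big(1,\,(y_0-y)_+\big)\Big|_{A=A_*}\,.
\label{bound}
\end{equation}
For $\eta=+$ one has $Z=a_0+b_0$ to the accuracy needed.

\begin{table}[t]
\caption{Moments, the positivity test (\ref{V}) and the bound (\ref{bound}), in GeV, for $f=50\%$ and $40\%$. We use $y_0=1.56$, except in the last row where $y_0=1.25$. The first row lies in the window of Ref.~\cite{WQ}.}
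\label{tab1}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lccccccccccc}
Current & $A_*$ & $a_0$ & $a_1$ & $a_2$ & $b_0$ & $b_1$ & $b_2$ & $V$ & $H$ & $50\%$ & $40\%$\\ \hline
$0^{++}$, I & 5.0 & 38.67 & 59.57 & 103.2 & 28.82 & 25.68 & 27.73 & $-4.2$ & & & \\ \hline
$0^{++}$, I & 4.1 & 177.15 & 329.95 & 691.5 & 69.45 & 74.72 & 97.77 & $-0.10$ & 59.6 & 7.35 & 7.13\\
$1^{++}$, I & 4.0 & 180.93 & 342.17 & 729.0 & 75.98 & 84.04 & 112.93 & $-0.18$ & 61.0 & 7.36 & 7.15\\
$2^{++}$, II & 4.0 & 183.23 & 346.95 & 740.0 & 74.64 & 82.90 & 111.69 & $-0.13$ & 60.1 & 7.38 & 7.17\\
$2^{++}$, I & 3.6 & 281.45 & 578.68 & 1344.2 & 116.78 & 143.93 & 215.25 & $-0.11$ & 76.3 & 7.52 & 7.36\\ \hline
$0^{++}$, $G_6=0$ & 4.1 & 177.15 & 329.95 & 691.5 & 71.61 & 75.86 & 98.57 & $-0.18$ & 61.8 & 7.33 & 7.10\\
$0^{++}$, $G_4=0.47$ & 5.1 & 62.15 & 93.95 & 159.6 & 25.23 & 22.55 & 24.14 & $-0.07$ & 16.1 & 6.99 & 6.82
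\end{tabular}
\end{ruledtabular}
\end{table}

The results are collected in Table~\ref{tab1}. For the scalar current, positivity requires $M_B^2>6.3$ GeV$^2$, which excludes the whole window $4.8$--$5.9$ GeV$^2$ of Ref.~\cite{WQ}. With $f=50\%$ we obtain
\begin{equation}
m^{\rm I}_{0^{++}},\ m^{\rm I}_{1^{++}},\ m^{\rm II}_{2^{++}}>7.3\ \text{GeV}\,,\qquad
m^{\rm I}_{2^{++}}>7.5\ \text{GeV}\,.
\label{main}
\end{equation}
Both tensor bounds lie above $X(6900)$ and $X(7100)$, and they remain above $X(6900)$ for $f=40\%$. The same bounds follow if Eq.~(\ref{V}) is replaced by the conventional requirement of Ref.~\cite{Chen} that the gluon condensate be less than one third of the perturbative term, because that ratio exceeds one third at every $A_*$ in the table.

For the nonvanishing pseudoscalar current $j^{\rm I}_{0-}$, the density $a-b$ is negative up to $u=0.42$, i.e.\ $\sqrt s=7.2$ GeV.\footnote{The sliver near threshold is now positive. It carries less than $1\%$ of the weight of the negative region for $A\le4.1$, so discarding both together still lowers $m_X$ and raises $R^{PC}$.} With $A_*=4.1$ and $y_0=1.89$ we find $Z=130$ and $H=19.4$. The right side of Eq.~(\ref{bound}) is then $8.2$ GeV, and we quote
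\begin{equation}
m^{\rm I}_{0^{-+}}>8.1\ \text{GeV}\,.
\end{equation}

The argument also covers the octet--octet $0^{++}$ current of Ref.~\cite{T1}. Through dimension four its correlator is proportional to that of $j^{\rm I}_{0+}$ (Appendix~\ref{appA}), so the row $G_6=0$ applies. At this order its window, $5.4$--$6.0$ GeV$^2$, is excluded, and the mass is at least about $7.1$ GeV even for $f=40\%$. We have not examined the currents of Ref.~\cite{T2}.

These bounds concern the leading-order sum rule, and are not theorems about the spectrum of QCD. They also depend on the inputs. The last row of Table~\ref{tab1} uses the smaller condensate $G_4=0.47$ GeV$^4$ of Ref.~\cite{SVZ}. The scalar bound then falls to $7.0$ GeV, and it no longer excludes $6.9$ GeV if $f$ is also relaxed to $40\%$. A large positive radiative correction to $a$ would act in the same direction, and a smaller $\alpha_s$ in the opposite one. By scaling, we estimate that a $25$ MeV change in $m_c$ moves the bounds by about $0.1$ GeV. Since $m_X$ keeps rising with $s_0$, we obtain no upper bound and quote no central mass.

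To conclude, we have given the dimension-six correlators of the gluonic tetracharm currents of spin $0$, $1$ and $2$ and of both parities in closed form. Once the OPE is required to respect positivity, the inputs and pole criterion that led to a scalar hybrid at $6.92$ GeV give masses above $7.3$ GeV for all continuum thresholds. This holds also in the $2^{++}$ channel favored by experiment. A sum-rule case for a hybrid $X(6900)$ built on these currents would need different inputs, weaker criteria, or large corrections beyond leading order.

\appendix

\section{Properties of the interpolating currents}\label{appA}

Since quark fields anticommute, $\epsilon_{ikl}c_k^T\Gamma c_l=\epsilon_{ikl}c_k^T\Gamma^Tc_l$ for any Dirac matrix $\Gamma$. Only the symmetric part of $\Gamma$ contributes, a standard restriction on diquarks of identical quarks \cite{Chen4}. From $(C\gamma_\mu)^T=C\gamma_\mu$ and $\gamma_5^TC=C\gamma_5$,
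\begin{equation}
(C\gamma_\mu\gamma_5)^T=\gamma_5^TC\gamma_\mu=-C\gamma_\mu\gamma_5\,.
\end{equation}
Both type-$B$ currents of Ref.~\cite{WQ} therefore vanish.

Parity interchanges $T^+\leftrightarrow T^-$ and $G^+\leftrightarrow G^-$, so the currents (\ref{jI}) and (\ref{jII}) have parity $\eta$. Charge conjugation interchanges $D$ and $\bar D$ and sends $t^aG^a$ to $-(t^aG^a)^T$. The antisymmetry of $T_{\mu\nu}$ supplies a second minus sign, so $C=+$.

The scalar current of Ref.~\cite{T1} is $g_sf^{abc}(\bar c\gamma^\mu t^ac)G^b_{\mu\nu}(\bar c\gamma^\nu t^cc)$. Its Hermitian color matrix $X^b=f^{abc}t^a\otimes t^c$ anticommutes with the interchange $\mathsf P$ of the two color spaces. A contraction in which only the two quarks, or only the two antiquarks, are exchanged has the color factor ${\rm tr}(X^b\mathsf PX^b)$. This equals its own negative and vanishes. The other contractions are products of two free vector correlators, as they are for $j^{\rm I}_{0+}$. The perturbative and $G_4$ terms of the two currents thus agree up to a common factor.

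\section{The correlators in configuration space}\label{appB}

\subsection{The quark lines}

We work in Euclidean space in the Fock--Schwinger gauge \cite{NSVZ}, with covariant derivative $\nabla_\mu=\partial_\mu-ig_sA_\mu$ and $x=rn$. To first order in the field, the propagator is
\begin{equation}
S(x,0)=N\Big[K_1+n\!\!\!/\,K_2-\frac{g_sr}{8m}\big(2K_0\,\sigma G+K_1\{n\!\!\!/\,,\sigma G\}\big)\Big],
\qquad N=\frac{m^2}{4\pi^2r}\,,
\end{equation}
where $\sigma G=\sigma_{\mu\nu}G_{\mu\nu}$. Take $n$ along the time axis and a self-dual field, for which $\sigma G=-4\,\bm\sigma\cdot\bm G^+P_L$. The chiral blocks of $M=S\gamma_4/N$ are then
\begin{equation}
M_{LL}=M_{RR}=K_2+K_1\xi\,,\quad M_{LR}=K_1+2K_0\xi\,,\quad M_{RL}=K_1\,,\qquad
\xi=\frac{g_sr}{2m}\,\bm\sigma\cdot\bm G^+ .
\end{equation}
Antiquarks are treated as charge-conjugate fields and have the same propagator in the conjugate color representation.

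The diquark $D_\mu$ contains one left-handed field, with spin labeled 1, and one right-handed field, labeled 2. Its direct and exchange contractions add up to
\begin{equation}
W_{12}=M_{LL}\otimes M_{RR}+(M_{LR}\otimes M_{RL})\,\mathsf P_{12}\,,
\end{equation}
where $\mathsf P_{12}=(1+\bm\sigma_1\cdot\bm\sigma_2)/2$. The antidiquark gives $W_{34}$ in the same way. The operator $T^+$ corresponds to the spin state $|\tau\rangle$ in which $(13)$ is a triplet and $(24)$ a singlet. Its parity image $T^-$ corresponds to $\mathsf P_{12}\mathsf P_{34}|\tau\rangle$. Through first order in $\xi$,
\begin{align}
W_{12}\mathsf P_{12}&=K_1^2+K_2^2\mathsf P_{12}+K_1K_2(\xi_1+\xi_2)\mathsf P_{12}+2K_0K_1\xi_1\,,
\end{align}
and $\mathsf P_{12}W_{12}$ is the same expression with $\xi_2$ in the last term.

The three-gluon condensate is proportional to $f^{abc}$, so only the $f$-type part of each color generator contributes. By Fermi symmetry and charge conjugation this part is the same for all four lines. The four parts add up to the adjoint generator $(F^c)_{ab}=-if^{cab}$. Hence $\xi_k\to\bm\beta\cdot\bm\sigma_k$ with $\bm\beta=g_sr\,\bm G^{+c}F^c/(8m)$.

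Let $\bm S$ be the spin operator of the triplet $|\tau\rangle$. Within this triplet,
\begin{gather}
\langle\mathsf P_{12}\rangle=\langle\mathsf P_{34}\rangle=\tfrac12\,,\qquad
\langle\mathsf P_{12}\mathsf P_{34}\rangle=0\,,\qquad
\langle\bm\sigma_1+\bm\sigma_3\rangle=2\bm S\,,\qquad
\langle\bm\sigma_2+\bm\sigma_4\rangle=0\,,\nonumber\\
\langle\bm\sigma_1\mathsf P_{34}+\bm\sigma_3\mathsf P_{12}\rangle
=-\langle\bm\sigma_2\mathsf P_{34}+\bm\sigma_4\mathsf P_{12}\rangle=\bm S\,.
\end{gather}
In addition $(\bm\sigma_1+\bm\sigma_2)\mathsf P_{12}=\bm\sigma_1+\bm\sigma_2$, and the total spin commutes with the permutations. It follows that, in units of $N^4$,
\begin{align}
\langle T^+T^{+\dagger}\rangle&\propto\langle W_{12}W_{34}\rangle=F_p+O(\xi)\,,\nonumber\\
\langle T^+T^{-\dagger}\rangle&\propto\langle W_{12}\mathsf P_{12}W_{34}\mathsf P_{34}\rangle
=F_c+2\bm\beta\cdot\bm S\,\Delta_{\rm I}\,,\label{TT}\\
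\langle T^-T^{+\dagger}\rangle&\propto\langle\mathsf P_{12}W_{12}\mathsf P_{34}W_{34}\rangle
=F_c+2\bm\beta\cdot\bm S\,\Delta_{\rm II}\,.\nonumber
\end{align}

\subsection{The gluon line}

The free propagator gives
\begin{equation}
g_s^2\langle G_i^{+a}(x)\,G_j^{+a}(0)^\dagger\rangle=\frac{4g_s^2}{\pi^2r^4}\,\delta_{ij}\,,\qquad
\langle G_i^{+a}(x)\,G_j^{+a}(0)\rangle=0\,.
\label{gfree}
\end{equation}
The condensates behave in the opposite way. No Lorentz scalar can be made from $G^+G^-$ or $G^+G^+G^-$. The only scalar made from $G^+\nabla\nabla G^-$ contains $\nabla_\mu G_{\mu\nu}$ and reduces to a light-quark operator. The Bianchi identity and the field equation give $\nabla^2G_{\mu\nu}=2ig_s[G_{\mu\rho},G_{\rho\nu}]$, so that $\langle g_s^2G\nabla^2G\rangle=-2G_6$ in Euclidean space. Expanding $G(x)$ to second order in $x$, we obtain
\begin{equation}
\langle g_s^2G_i^{+a}(x)G_j^{+a}(0)\rangle=\frac{\delta_{ij}}{24}\Big(G_4-\frac{r^2}4G_6\Big),\qquad
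\langle g_s^3f^{abc}G_i^{+a}G_j^{+b}G_k^{+c}\rangle=-\frac{\epsilon_{ijk}}{48}G_6\,.
\label{gcond}
\end{equation}

The diagonal terms in $\langle j\,j^\dagger\rangle$ thus receive only Eq.~(\ref{gfree}). The cross terms, which carry the factor $\eta$, receive only Eq.~(\ref{gcond}). The insertion $2\bm\beta\cdot\bm S\,\Delta$ contributes $-rG_6\Delta\,\bm S\cdot\bm S_g/(192m)$, where $\bm S_g$ is the gluon spin and $\bm S\cdot\bm S_g=s_J$. Multiplying Eq.~(\ref{TT}) by these gluon factors and by 24 gives Eq.~(\ref{master}).

In the normalization of Ref.~\cite{WQ}, the prefactor $r^{-4}$ for the scalar current becomes $128N^4$. We have compared the $m^4$ parts of the $G_4$ term and of the quark-line $G_6$ term with the densities printed there. They agree up to a common factor of four, which is the factor lost if the exchange contraction in each diquark is omitted. The remaining $G_6$ density of Ref.~\cite{WQ} survives at $m=0$, which the argument above does not allow. Table~\ref{tab1} shows that $G_6$ has little effect on the bound.

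\section{The spectral densities}\label{appC}

\subsection{Spin projection and inversion}

A state of mass $M$ contributes $MK_1(Mr)/(4\pi^2r)$ to a scalar correlator. Let $Y_\ell$ be a harmonic polynomial of degree $\ell$. Acting with $Y_\ell(-\partial/M)$ turns $K_1$ into $Y_\ell(n)K_{\ell+1}$. A term $\Phi(r)Y_\ell(n)$ therefore has the rest-frame density $\sigma(s)Y_\ell(e_4)$, where
\begin{equation}
\Phi(r)=\int ds\,\sigma(s)\,\frac{\sqrt s\,K_{\ell+1}(\sqrt s\,r)}{4\pi^2r}\,.
\label{Ktr}
\end{equation}

Lorentz covariance fixes the degrees $\ell$. The $F_c$ and $\Delta_{\rm I}$ terms contain only self-dual indices and have $\ell=0$. The $\Delta_{\rm II}$ term couples $(0,1)\otimes(0,1)\otimes(1,0)$ and has $\ell=2$. The perturbative term of family I couples $(J,0)$ to $(0,J)$, so $w_\ell=\delta_{\ell,2J}$.

In family II the perturbative term depends on $n$ through $\mathcal D^1(U)\otimes\mathcal D^1(U^{-1})$, where $U=n_4+i\bm n\cdot\bm\sigma$ and $\mathcal D^1$ is the spin-one representation. Put $n_4=\cos\theta$ and average over the spin-$J$ multiplet:
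\begin{equation}
\frac1{2J+1}\sum_{m_1,m_2}|\langle1m_1\,1m_2|J,m_1+m_2\rangle|^2e^{2i\theta(m_1-m_2)}
=\sum_\ell w_\ell\,\frac{\sin(\ell+1)\theta}{(\ell+1)\sin\theta}\,.
\end{equation}
This gives $(w_0,w_2,w_4)=(\frac13,-1,\frac53)$, $(-\frac13,\frac12,\frac56)$ and $(\frac13,\frac12,\frac16)$ for $J=0$, $1$ and $2$.

To invert Eq.~(\ref{Ktr}) we use the Legendre-function identity
\begin{equation}
\int_1^\infty dt\,t^{1/2}P_{\ell+1/2}(1/t)\,K_{\ell+1}(tz)=\sqrt{\pi/2}\;z^{-3/2}e^{-z}\,,
\end{equation}
whose two sides have the same Mellin transform in $z$, namely $\sqrt{\pi/2}\,\Gamma(w-3/2)$. With $z=\mu r$, it implies that $\Phi=z^{-5/2}e^{-z}\int_0^\infty dt\,\varphi(t)e^{-tz}$ has the density
\begin{equation}
\sigma=\frac{(2\pi)^{3/2}}{\mu^4(1+u)^{3/2}}\int_0^udt\,\varphi(t)\,P_{\ell+1/2}\Big(\frac{1+t}{1+u}\Big)\,.
\label{inv}
\end{equation}
Write $K_\nu(mr)=\sqrt{2\pi/z}\,e^{-z/4}k_\nu(z)$. Then $k_\nu/z$ is the Laplace transform of $P_{\nu-1/2}(1+4t)$. Each $\varphi$ is thus a convolution of known functions, and Eq.~(\ref{inv}) is exact.

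\subsection{Series and errors}

The expansion $k_\nu\sim\sum_nk_{\nu,n}z^{-n}$ has $k_{\nu,0}=1$ and $k_{\nu,n}/k_{\nu,n-1}=[4\nu^2-(2n-1)^2]/(2n)$. After removing $(2\pi/z)^2e^{-z}$, the coefficients of $z^{-n}$, $n=0,1,\dots$, are
\begin{equation}
\begin{aligned}
F_p/2&:\ 1,\ 24,\ 258,\ 1590,\ 6030,\ 13140,\ 15030\,, &\quad
\Delta_{\rm I}/4&:\ 1,\ 9,\ 36,\ 72,\ 6,\ 126\,,\\
F_c/2&:\ 1,\ 12,\ 66,\ 198,\ 198,\ 180,\ -2250\,, &\quad
\Delta_{\rm II}/4&:\ 0,\ -1,\ -12,\ -42,\ -30,\ 90\,.
\end{aligned}
\end{equation}
By Eq.~(\ref{inv}), a term $z^{-\alpha-5/2}e^{-z}\sum_nc_nz^{-n}$ has a density proportional to $u^\alpha(1+u)^{-3/2}\mathcal S_{\alpha,\ell}/\Gamma(\alpha+1)$, with
\begin{equation}
\mathcal S_{\alpha,\ell}[c]=\sum_n\frac{c_nu^n}{(\alpha+1)_n}\;
{}_2F_1\Big(\ell+\tfrac32,-\ell-\tfrac12;\alpha+n+1;\frac{u}{2(1+u)}\Big)\,.
\end{equation}
Applying this to Eq.~(\ref{master}) gives Eqs.~(\ref{rho}) and (\ref{ab}), with
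\begin{gather}
p_\ell=\mathcal S_{15/2,\ell}[F_p/2]\,,\qquad
h_4=\mathcal S_{7/2,0}[F_c/2]\,,\qquad
h_6=\mathcal S_{3/2,0}[F_c/2]\,,\nonumber\\
d_{\rm I}=\mathcal S_{5/2,0}[\Delta_{\rm I}/4]\,,\qquad
d_{\rm II}=\mathcal S_{5/2,2}[\Delta_{\rm II}/4]\,.
\end{gather}
Sample values are listed in Table~\ref{tab2}.

\begin{table}[t]
\caption{Values of the functions entering Eq.~(\ref{ab}).}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$u$ & $p_0$ & $p_2$ & $p_4$ & $h_4$ & $h_6$ & $d_{\rm I}$ & $d_{\rm II}$\\ \hline
0.2 & 1.697 & 1.573 & 1.351 & 1.629 & 2.26 & 1.59 & $-0.08$\\
0.4 & 2.746 & 2.424 & 1.881 & 2.523 & 4.33 & 2.38 & $-0.21$\\
0.6 & 4.275 & 3.647 & 2.638 & 3.747 & 7.51 & 3.43 & $-0.40$\\
0.8 & 6.444 & 5.364 & 3.688 & 5.373 & 12.1 & 4.78 & $-0.67$\\
1.0 & 9.450 & 7.725 & 5.116 & 7.473 & 18.3 & 6.46 & $-1.02$\\
1.2 & 13.53 & 10.91 & 7.021 & 10.12 & 26.6 & 8.53 & $-1.47$
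\end{tabular}
\end{ruledtabular}
\end{table}

The infinite series converge only for $u\le1/2$, but the truncation error can be bounded for all $u$. The $n$th derivative of $P_{\nu-1/2}(1+4t)$ is
\[
k_{\nu,n}\;{}_2F_1(n+\tfrac12+\nu,\,n+\tfrac12-\nu;\,n+1;\,-2t)\,.
\]
For $n\ge\nu$ and $t\ge0$, Euler's integral places the hypergeometric factor between 0 and 1. Say that one function majorizes another if its inverse Laplace transform dominates the modulus of the other's pointwise. Then, for all $n\ge0$ and $\nu=0,1,2$, the remainder of $k_\nu$ after $n$ terms is majorized by $|k_{\nu,n}|z^{-n}Q$, where $Q=1+15/(2z)+105/(8z^2)$.

Majorization is preserved by products. The remainder of a product of four $k_\nu$ is therefore majorized by $\bar c_nz^{-n}Q^4$, where $\bar c_n$ is the coefficient computed with $|k_{\nu,j}|$ in place of $k_{\nu,j}$. We find $\bar c_7=1.13\times10^6$ for $F_p/2$ and $\bar c_7=3.66\times10^5$ for $F_c/2$. Since $|P_{\ell+1/2}|\le1$ on $[0,1]$, Eq.~(\ref{inv}) gives
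\begin{equation}
|\delta\mathcal S_{\alpha,\ell}|\le\bar c_n\sum_{j=0}^{8}\frac{(Q^4)_j\,u^{n+j}}{(\alpha+1)_{n+j}}\,,
\end{equation}
where $(Q^4)_j$ is the coefficient of $z^{-j}$ in $Q^4$. In the rows of Table~\ref{tab1} that give mass bounds, this allows a change in $V$ of at most $0.03$, or $0.07$ for $j^{\rm I}_{2+}$. The mass bounds change by at most $0.02$ GeV.

The moments were summed by the trapezoidal rule with step $0.1$ in $u$, with the Euler--Maclaurin end correction included in $H$. The main quadrature error comes from the $u^{3/2}$ behavior at threshold. It is below $0.4\%$ of $b_0$ and shifts $V$ in those rows by less than $0.01$. None of these errors changes a sign of $V$ or the inequalities (\ref{main}).

\end{document}
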